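\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\fp}{f.p.}

\begin{document}

\title{The Scalar Curvature Equation on $S^3$ without Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an index-count criterion for the prescribed scalar curvature equation on $S^3$ that applies to every positive real analytic Morse function. The solutions form a compact set whenever the critical points with vanishing Laplacian lie on different levels, and we show that this is false for smooth functions. For an arbitrary positive analytic function we characterize compactness, and compute the degree, from finitely many terms of an asymptotic expansion.
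\end{abstract}

\maketitle

\section{Introduction}
Let $g_0$ be the round metric of the unit sphere $S^3\subset\R^4$, with coordinate functions $X=(X_1,\dots,X_4)$, and let $K$ be a positive function. The metric $\phi^4g_0$ has scalar curvature $6K$ precisely when
\begin{equation}\label{eq}
-8\Delta_{S^3}\phi+6\phi=6K\phi^5,\qquad\phi>0.
\end{equation}
We write $\Sigma\subset C^2(S^3)$ for the set of solutions. It may be empty \cite{KW}. If $K$ is a Morse function and
\begin{equation}\label{nd}\tag{nd}
|\nabla K|+|\Delta K|>0\quad\text{on }S^3,
\end{equation}
then $\Sigma$ is compact and the Leray-Schauder degree of \eqref{eq} is
\begin{equation}\label{d}
d=-\Big(1+\sum_{\nabla K(\theta)=0,\ \sigma(\theta)=-1}(-1)^{\ind(K,\theta)}\Big)
\end{equation}
with $\sigma(\theta)=\sgn\Delta K(\theta)$; see \cite{BC,CGY,Li,SZ}.

Schneider \cite{S1,S2,S3} weakened \eqref{nd}. Write $K=1+tk$ with $t>0$. For a critical point $\theta$ let $k_\theta$ be $k$ in stereographic coordinates centered at $\theta$, and put
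\begin{gather*}
H=D^2k_\theta(0),\qquad g=\nabla\Delta k_\theta(0),\qquad P(x)=\tfrac12Hx\cdot x,\\
a_0=\fp\int_{\R^3}\frac{k_\theta}{|x|^6},\quad
a_1=\Delta^2k_\theta(0)+g\cdot H^{-1}g,\quad
a_2=k(\theta)a_1-\frac{15}{2\pi}\int_{S^2}P^2 .
\end{gather*}
The finite part f.p.\ is the constant term in the expansion of $\int_{|x|>r}$ as $r\to0$. The main theorem of \cite{S3} states that \eqref{d} is the degree for a Morse function of class $C^5$ if $\sigma(\theta)$ is taken to be the sign of the first nonzero number in the list
\begin{equation}\label{list}
\Delta k_\theta(0),\qquad a_0,\qquad-(a_1+ta_2).
\end{equation}
It excludes the set $T$ of those $t$ for which the whole list vanishes at some critical point. Solutions do blow up as $t$ approaches a point $t_*\in T\cap(0,1]$, but this leaves open what happens at $t_*$ itself. We remove the exceptional set, and then the Morse condition.

\medskip
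Large solutions of \eqref{eq} correspond to critical points of a reduced function $F$, which is defined in the unit ball $B^4$ near $S^3$ (Section \ref{s:blow}). For smooth $K$ we show that
\begin{equation}\label{expF}
F((1-\rho)\theta)\sim K(\theta)+\sum_{j\ge1}\rho^jA_j(\log\rho,\theta)\qquad(\rho\to0).
\end{equation}
Each $A_j$ is a polynomial in $\log\rho$ and is found by solving finitely many linear equations. If $\theta$ is a nondegenerate critical point of $K$, three of the four variables can be eliminated. This leaves a function $f_\theta(\mu)$ of the concentration scale $\mu$, with an expansion of the same kind (Lemma \ref{l:curve}). From now on
\begin{quote}
$\sigma(\theta)$ is the sign, for small $\mu>0$, of the leading term of the expansion of $f_\theta(\mu)-K(\theta)$, and $\sigma(\theta)=0$ if all terms vanish,
\end{quote}
and $d$ is defined by \eqref{d}. We have $f_\theta=K(\theta)+\frac t2\Delta k_\theta(0)\mu^2+o(\mu^2)$. If $\Delta k_\theta(0)=0$, then
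\begin{equation}\label{five}
\frac{f_\theta-K(\theta)}t=\frac{4a_0}{\pi^2}\mu^3-\frac{a_1+ta_2}{8K(\theta)}\mu^4
+\frac{12}{\pi^2}\Big(\frac{tb_2}{K(\theta)}-b_1\Big)\mu^5+o(\mu^5),
\end{equation}
where, with $q=k_\theta-k(\theta)-P$,
\begin{align*}
b_1&=\fp\int k_\theta(x)\,\frac{1+x\cdot H^{-1}g}{|x|^8}\,dx,\\
b_2&=\fp\int\frac{Pq}{|x|^8}\,dx+\frac3{4\pi}\iint\frac{q(x)q(x')}{|x|^5|x-x'||x'|^5}\,dx\,dx'.
\end{align*}
So $\sigma$ continues the list \eqref{list}, and $d$ is Schneider's number when $t\notin T$.

\begin{theorem}\label{t:main}
Let $K$ be a positive real analytic Morse function on $S^3$.
\begin{enumerate}
\item[(i)] If $d\ne0$, then \eqref{eq} is solvable.
\item[(ii)] If $\sigma$ vanishes at no critical point, then $\Sigma$ is compact and $d$ is the Leray-Schauder degree. If $\sigma(\theta)=0$, then $\Sigma$ contains a curve that blows up at $\theta$.
\item[(iii)] Each level set of $K$ contains an even number of critical points with $\sigma=0$.
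\end{enumerate}
In particular, if $K$ takes different values at its critical points with $\Delta K=0$, then $\Sigma$ is compact and the degree is $d$.
\end{theorem}

The last hypothesis does not involve $t$. Under it we get a priori bounds and the degree for every $t\in(0,1]$, including $t\in T$. A part of the theorem holds for smooth functions.

\begin{theorem}\label{t:smooth}
Let $K\in C^\infty(S^3)$ be a positive Morse function. If $\sigma$ vanishes at no critical point, then $\Sigma$ is compact and the degree is $d$. In general, \eqref{eq} is solvable unless $d=\sum_{\theta\in I}(-1)^{\ind(K,\theta)}$ for some, possibly empty, set $I$ of critical points with $\sigma=0$.
\end{theorem}

As an illustration take the example of \cite{S3},
\begin{equation}\label{ex}
k=\tfrac12X_1^2+X_2^2+\tfrac76X_3^2+\tfrac43X_4^2-1+s\big(7(1-X_2^2)^2-20(1-X_2^2)^3\big)
\end{equation}
with small $s>0$. It is shown there that $T=\{540s\}$ and that the degree is $1$ below this value and $-1$ above it. By \eqref{five}, the solutions for $t=540s$ form a compact set of degree $-1$ (Remark \ref{r:ex}).

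Analyticity cannot be dropped from the compactness statement of Theorem \ref{t:main}.

\begin{theorem}\label{t:example}
There is a positive Morse function $K\in C^\infty(S^3)$, with exactly one critical point at which $\Delta K=0$, such that $\Sigma$ is not compact.
\end{theorem}

Finally we allow arbitrary critical sets. Let $F_N$ be the sum of the terms of \eqref{expF} with $j\le N$. If a function $G$ has no critical points in $B^4$ near $S^3$, let $D(G)$ be the Brouwer degree of $\nabla G/|\nabla G|$ on the spheres $|p|=1-\rho$ with small $\rho$.

\begin{theorem}\label{t:general}
For every positive real analytic $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ is compact.
\item[(b)] $\Sigma$ contains no continuous curve along which $\|\phi\|_\infty\to\infty$.
\item[(c)] There is $N$ such that $|\nabla F_N|\ge\rho^{N-1}$ for all small $\rho$.
\end{enumerate}
For each $N$ as in (c) the Leray-Schauder degree is $-D(F_N)$. Whether or not $\Sigma$ is compact, $\int K\phi^6$ takes only finitely many values on $\Sigma$.
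\end{theorem}

One question remains open. We do not know whether $\Sigma$ can be noncompact for a nonconstant analytic $K$, and in particular whether the pairs allowed by Theorem \ref{t:main}(iii) occur. In that case \eqref{eq} would have a continuum of solutions, so the existence statements are not affected.

The reduction we use is that of \cite{AB,S1}. The integrals that make up $b_1$ already occur in \cite{S1}, in the study of blow up as $t\to0$. Under \eqref{nd}, a formula for the degree as a Brouwer degree is due to Chang, Gursky and Yang \cite{CGY}. In higher dimensions, noncompact solution sets for a fixed $K$ are constructed in \cite{WY,Le}, and the effect of next order terms near a wall where the degree jumps is studied in \cite{LNW}. Condition (c) is an inequality of {\L}ojasiewicz type; see \cite{JXZ} for such inequalities near bubbles in a related problem.

Our main step is to continue $F$ to complex values of $\log\mu$, on a domain so large that $F$ is determined by \eqref{expF}, although we do not claim that this series converges. The idea is borrowed from Ilyashenko's work on Dulac's problem \cite{Il}; see also \cite{Sp}. A vanishing expansion then produces a curve of solutions. As in analytic bifurcation theory \cite{Da}, the curve cannot simply end, and its second end is another degenerate critical point on the same level.

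\section{Preliminaries}\label{s:pre}
Integrals over $S^3$ refer to the invariant measure of total mass one. Put
\[
L=-\tfrac43\Delta_{S^3}+1,\qquad\|\phi\|^2=\int_{S^3}\phi L\phi,\qquad
J(\phi)=\tfrac12\|\phi\|^2-\tfrac16\int_{S^3}K\phi^6 .
\]
Then \eqref{eq} reads $L\phi=K\phi^5$. If $\Sigma$ is compact, its degree is that of $\phi\mapsto\phi-L^{-1}(K\phi^5)$ on $\mathcal B_C=\{\|\phi\|_{C^2}<C,\ \phi>1/C\}$ for large $C$. By Harnack's inequality and elliptic estimates, sets of solutions that are bounded in $L^\infty$ are precompact and bounded away from zero.

In stereographic coordinates $u=3^{1/4}(1+|x|^2)^{-1/2}\phi$ solves $-\Delta u=Ku^5$, and $\nu J=\int(\frac12|\nabla u|^2-\frac16Ku^6)$ with $\nu=3^{3/2}\pi^2/4$. The solutions for $K=1$ form the manifold $Z$ of the functions
\[
z_p=3^{1/4}\mu^{1/2}(\mu^2+|x-y|^2)^{-1/2},\qquad p=(\mu,y).
\]
We regard $p$ as a point of $B^4$, by the M\"obius map that extends the stereographic chart. Thus $(\mu,y)$ are coordinates on $\overline{B^4}$ which are smooth up to the boundary $\mu=0$. Let $T_p$ be the isometry of $H^1(S^3)$ induced by $u\mapsto\mu^{1/2}u(y+\mu\xi)$, and let $K_p(\xi)=K(y+\mu\xi)$. Then $T_pz_p=1$, and $T_p$ maps $(T_{z_p}Z)^\perp$ onto
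\[
V=\Big\{v\in H^1(S^3):\int_{S^3}vX=0\Big\}.
\]
We number the coordinates so that $X_4=(1-|\xi|^2)/(1+|\xi|^2)$. The kernel of $L-5$ is spanned by the $X_i$. On $V$ this operator is invertible and has exactly one negative eigenvalue.

\begin{lemma}\label{l:ift}
Given $A$ there are $\eps_0,r_0,C>0$ with the following property. If $\kappa\in L^\infty(S^3,\C)$, $\|\kappa\|_\infty<A$ and $\|\kappa-1\|_{L^{3/2}}<\eps_0$, then
\begin{equation}\label{aux}
Lv=\kappa v^5+\alpha\cdot X,\qquad v\in V\otimes\C,\quad\alpha\in\C^4,
\end{equation}
has exactly one solution with $\|v-1\|\le r_0$. It is holomorphic in $\kappa$, and
\begin{equation}\label{stab}
\|v-\tilde v\|+|\alpha-\tilde\alpha|\le C\|L\tilde v-\kappa\tilde v^5-\tilde\alpha\cdot X\|_{H^{-1}}
\end{equation}
for all $\tilde\alpha$ and all $\tilde v\in V\otimes\C$ with $\|\tilde v-1\|\le r_0$.
\end{lemma}
\begin{proof}
The map $(w,\beta)\mapsto(L-5)w-\beta\cdot X$ is an isomorphism onto $H^{-1}$. In the ball, the linearization of \eqref{aux} differs from it by at most $C\|\kappa v^4-1\|_{L^{3/2}}\le C(\eps_0+r_0)$. Apply the contraction principle.
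\end{proof}

\section{The blow up analysis}\label{s:blow}
From now on $K$ is smooth and positive. The following consequence of \cite{SZ,Li} is \cite[Cor.~3.2]{S1}.

\begin{lemma}\label{l:blow}
Let $K_i\to K$ in $C^2$ and let $\phi_i$ solve \eqref{eq} for $K_i$. Along a subsequence, either $\phi_i$ is bounded in $L^\infty$, or there are $p_i\to\theta\in S^3$ with $T_{p_i}\phi_i\in V$ and $\|T_{p_i}\phi_i-K(\theta)^{-1/4}\|\to0$.
\end{lemma}

For $p$ near $S^3$ let $(v_p,\alpha(p))$ solve \eqref{aux} with $\kappa=K_p/K(y)$, and set
\[
\phi_p=K(y)^{-1/4}T_p^{-1}v_p,\qquad
F(p)=\big(3J(\phi_p)\big)^{-2}=K(y)\Big(\int_{S^3}\kappa v_p^6\Big)^{-2}.
\]
By uniqueness $\phi_p$ and $F$ do not depend on the chart. By elliptic regularity $p\mapsto\phi_p\in C^2$ is smooth. Also $\|\phi_p\|_\infty\to\infty$ as $|p|\to1$.

\begin{lemma}\label{l:red}
Near $S^3$ the map $p\mapsto\phi_p$ is an embedding transversal to the spaces $(T_{z_p}Z)^\perp$, and $\phi_p\in\Sigma$ if and only if $\nabla F(p)=0$, or equivalently $\alpha(p)=0$. Every solution with large $L^\infty$-norm is of this form.
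\end{lemma}
\begin{proof}
Let $e_j=T_p^{-1}X_j$ and let $\partial_i$ run through $\mu\partial_\mu$, $\mu\partial_{y_1}$, $\mu\partial_{y_2}$, $\mu\partial_{y_3}$. Both $\phi_p$ and $z_p$ are orthogonal to $e_j$, so
\[
\langle\partial_i\phi_p,e_j\rangle=-\langle\phi_p,\partial_ie_j\rangle=K(y)^{-1/4}\langle\partial_iz_p,e_j\rangle+o(1).
\]
This matrix is uniformly invertible. That gives transversality and the equivalence of $\nabla F=0$ with $\alpha=0$. It also shows that the conditions $\langle\phi,e_j(p)\rangle=0$ determine $p$ within a hyperbolic ball of fixed radius. As $\phi_p=\phi_{p'}$ forces $\|z_p-z_{p'}\|=o(1)$, we have an embedding. If $\alpha=0$, the negative part of $\phi_p$ is small and satisfies $\|\phi_p^-\|^2\le C\|\phi_p^-\|^6$, so $\phi_p>0$. The last claim follows from Lemmas \ref{l:ift} and \ref{l:blow}.
\end{proof}

\section{The finite dimensional reduction}\label{s:exp}
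We expand $F$ by matched asymptotics, in the language of \cite{Me}. Let $\tilde S$ be $S^3$ with one point replaced by its sphere of directions, so that the polar coordinates $(r,\omega)$ at that point are smooth up to $r=0$. Extend $r$ as a positive function and let $\A_0=C^\infty(\tilde S)[\log r]$.

\begin{lemma}\label{l:reg}
Let $c$ be a constant. If $w\in H^1(S^3)$ and $(L-c)w\in r^{-2}\A_0$, then $w\in\A_0$.
\end{lemma}
\begin{proof}
A formal solution $\sum_{j\ge0}r^jw_j(\log r,\omega)$ is found by inverting successively the operators $(j+\partial)(j+1+\partial)+\Delta_{S^2}$, where $\partial=d/d\log r$. This preserves the degree in $\log r$, except on spherical harmonics of degree $j$, where the degree goes up by one. Since $L$ commutes with rotations, this happens once for each harmonic, and the degrees stay bounded. Borel's lemma gives $\tilde w\in\A_0\subset H^1$ with this expansion. Then $(L-c)(w-\tilde w)$ is smooth on $S^3$, and so is $w-\tilde w$.
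\end{proof}

\begin{lemma}\label{l:exp}
Locally uniformly in $y$, $F(\mu,y)$ has an expansion $K(y)+\sum_{j\ge1}\mu^jB_j(\log\mu,y)$, where the $B_j$ are polynomials in $\log\mu$ with smooth coefficients. It may be differentiated any number of times. If $K$ is analytic, it also holds uniformly for small complex $y$.
\end{lemma}
A change of coordinates turns this into \eqref{expF}.
\begin{proof}
Translations act analytically on $S^3$. So for analytic $K$ the function $K(y+\cdot)/K(y)\in C^\infty(S^3,\C)$ is holomorphic in small complex $y$. We treat $y$ as a parameter; every step below depends smoothly on it.

Let $M$ be the manifold with corners obtained from $S^3\times[0,1)\ni(\xi,\mu)$ by introducing polar coordinates at $(\infty,0)$. With $x=\mu\xi$, coordinates near its corner are $1/|\xi|$, $|x|$ and $\omega=\xi/|\xi|$. Its two boundary faces have the defining functions
\[
a=\Big(\frac{1+|x|^2}{1+|\xi|^2}\Big)^{1/2},\qquad b=\frac\mu a .
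\]
Both faces are copies of $\tilde S$. The face $\{b=0\}$ is the $\xi$-sphere, opened at $\infty$, and the face $\{a=0\}$ is the $x$-sphere, opened at $0$. Let $\A=C^\infty(M)[\log a,\log b]$. We use three facts.

First, $\kappa=K(y+x)/K(y)$ lies in $1+bC^\infty(M)$.

Second, $a^2L$ is a polynomial in smooth vector fields tangent to both faces, and it commutes with functions of $\mu$. It restricts to $a^2L_\xi$ on $\{b=0\}$. On $\{a=0\}$ it restricts to $-\frac13(1+|\zeta|^2)\Delta_\zeta=b^3L_xb^{-1}$, where $\zeta=x/|x|^2$.

Third, for $h\in\A$ the integral $\int_{S^3}h(\cdot,\mu)$ has an expansion in terms $\mu^j\log^l\mu$, $j\ge0$, with finitely many $l$ for each $j$. This is the push-forward theorem of \cite{Me}; here it follows from Taylor's formula in $(1/|\xi|,|x|)$ at the corner.

We construct, for each $n\ge0$, a function $v\in1+b\A$ and a vector $\alpha$, polynomial in $\mu$ and $\log\mu$, such that
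\[
R:=a^2(Lv-\kappa v^5-\alpha\cdot X)\in\mu^nb\A,\qquad\int_{S^3}vX=O(\mu^{n+1/2}).
\]
For $n=0$ take $v=1$ and $\alpha=0$. We pass from $n$ to $n+1$ in three steps.

Substitute $\log a=\log\mu-\log b$ and restrict the coefficients to $\{a=0\}$. Modulo $\mu^{n+1}\A$, this represents $R$ by a finite sum $\mu^n\sum_lR_l\log^l\mu$ with $R_l\in b\A_0$. By Lemma \ref{l:reg}, the equation $b^3L_x(w_l/b)=-R_l$ has a solution $w_l\in b\A_0$. Extend its coefficients to $M$ and add $\mu^n\sum w_l\log^l\mu$ to $v$. The nonlinear term changes by an element of $a^2\mu^nb\A\subset\mu^{n+1}\A$. Hence now $R\in\mu^{n+1}\A$.

In the same way $R$ is represented, modulo $\mu^{n+1}b\A$, by $\mu^{n+1}\sum R_l\log^l\mu$ with $R_l\in\A_0$ on $\{b=0\}$. As $a^{-2}R_l\in L^{6/5}$, we can solve $(L-5)w_l-\beta_l\cdot X=-a^{-2}R_l$ in $H^1$, and $w_l\in\A_0$ by Lemma \ref{l:reg}. Add $\mu^{n+1}\sum(w_l,\beta_l)\log^l\mu$ to $(v,\alpha)$. Since $\kappa v^4-1\in b\A$ and $\mu\in b\A$, we obtain $R\in\mu^{n+1}b\A$.

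Because $b=\mu/a$, we still have $\int vX=O(\mu^{n+1/2})$. We remove the terms of order $\mu^{n+1}\log^l\mu$ from the expansion of this integral by adding multiples of $X_i\,\mu^{n+1}\log^l\mu$ to $v$. This keeps $R\in\mu^{n+1}b\A$ and completes the induction.

Elements of $b\A$ tend to $0$ in $H^1$ as $\mu\to0$, and $\|a^{-2}R\|_{L^{6/5}}=O(\mu^{n-1})$. Project $v$ to $V$ and use \eqref{stab} to get $\|v_p-v\|=O(\mu^{n-1})$. The third fact, applied to $\kappa v^6\in 1+b\A$, gives the expansion.

Finally, all derivatives $(\mu\partial_\mu)^i\partial_y^\beta\kappa$ are bounded in $L^\infty$, because dilations and translations are generated by smooth vector fields on $S^3$. By Lemma \ref{l:ift} the same derivatives of $F$ are bounded. Interpolation with remainders of arbitrarily high order allows us to differentiate the expansion.
\end{proof}

\begin{lemma}\label{l:curve}
Let $\theta$ be a nondegenerate critical point of $K$, placed at $y=0$. Near $\theta$ the solutions of $\nabla_yF=0$ form a smooth curve $y=y_\theta(\mu)$ with $y_\theta(\mu)\to0$. The function
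\[
f_\theta(\mu):=F(\mu,y_\theta(\mu))
\]
has an expansion in terms $\mu^j\log^l\mu$, which may be differentiated, and $f_\theta'=\partial_\mu F$ along the curve. The expansion begins as stated in the introduction.
\end{lemma}
\begin{proof}
As $F(\mu,\cdot)\to K$ in $C^2$, the implicit function theorem gives the curve. Since $D^2K(0)$ is invertible, $\nabla_yF=0$ can be solved order by order, and the truncated formal solutions approximate $y_\theta$ to any order. It remains to compute the first terms.

$F$ is homogeneous of degree one in $K$. So it suffices to treat $K=1+k$ with $k(0)=0$, and then to replace $k$ by $t(k-k(\theta))/K(\theta)$. Let $|y|\le C\mu$ and put
\[
z=z_{\mu,0},\qquad E=k(y+\cdot)z^5,\qquad\Gamma=\nu^{-1}\int Ez .
\]
Let $G_\mu$ be the inverse of $-\Delta-5z^4$ on $(T_zZ)^\perp$, composed with the projection. We have $\|E\|_{L^{6/5}}=O(\mu^2)$ and $\|k(y+\cdot)z^4\|_{L^{3/2}}=O(\mu^{3/2})$. Expanding $J$ to second order at $z$ gives
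\[
F=1+\Gamma+\frac3\nu\int EG_\mu E+O(\Gamma^2)+o(\mu^5).
\]
Insert the Taylor expansion of the spherical means of $k$ about $y$ into $\Gamma=\frac4{\pi^2}\int k(y+x)\mu^3(\mu^2+|x|^2)^{-3}$. This yields
\begin{multline*}
\Gamma=k(y)+\frac{\mu^2}2\Delta k(y)+\frac{4\mu^3}{\pi^2}\fp\!\int\frac{k(y+x)}{|x|^6}\\
-\frac{\mu^4}8\Delta^2k(y)-\frac{12\mu^5}{\pi^2}\fp\!\int\frac{k(y+x)}{|x|^8}+O(\mu^6).
\end{multline*}
In particular $F(\mu,\mu\eta)=1+\frac{\mu^2}2(\Delta k(0)+H\eta\cdot\eta)+o(\mu^2)$. By Lemma \ref{l:exp}, remainders of this kind may be differentiated in $\eta$. So $y_\theta=o(\mu)$, and the term of order two is as stated.

Now let $\Delta k(0)=0$ and $y=\mu^2\eta$. In $L^{6/5}$,
\[
E=Pz^5+qz^5+(Hy\cdot x)z^5+O(\mu^4),
\]
and the three terms have norms $O(\mu^2)$, $O(\mu^{5/2})$ and $O(\mu^3)$. The first is even and the third is odd, so the third contributes $o(\mu^5)$ to $\int EG_\mu E$. Since $P$ is harmonic, direct differentiation shows
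\[
G_\mu\big(P(\mu^2+|x|^2)^{-5/2}\big)=\tfrac16P(\mu^2+|x|^2)^{-3/2}.
\]
Moreover $\mu^{-5/2}qz^5\to3^{5/4}q|x|^{-5}$ in $L^{6/5}$. The operator $G_\mu-(-\Delta)^{-1}$ is a dilate of a fixed compact operator, so it tends to zero strongly. With $\int_0^\infty r^6(1+r^2)^{-4}dr=5\pi/32$ we find
\[
\frac3\nu\int EG_\mu E=\frac{15\mu^4}{16\pi}\int_{S^2}P^2+\frac{12}{\pi^2}b_2\mu^5+o(\mu^5).
\]
Up to $o(\mu^5)$, the part of $F$ that depends on $\eta$ is
\[
\frac{\mu^4}2(H\eta\cdot\eta+g\cdot\eta)+\frac{24\mu^5}{\pi^2}\fp\!\int\frac{k(x)\,x\cdot\eta}{|x|^8}.
\]
Evaluation at the critical point $\eta=-\frac12H^{-1}g+O(\mu)$ gives \eqref{five}.
\end{proof}

\begin{remark}\label{r:ex}
For \eqref{ex}, the list \eqref{list} vanishes when $t=540s$ and $\theta=(0,\pm1,0,0)$, by \cite{S3}. There $k(\theta)=0$, $g=0$, $P=-2x_1^2+\frac23x_2^2+\frac43x_3^2$, and $k_\theta$ is the sum of $P(1+|x|^2)^{-2}$ and a radial function. Beta integrals give $b_1=-1120\pi^2s$. The nonradial part contributes $(-\frac{3\pi}4+\frac{3\pi}{16})\int_{S^2}P^2=-\frac{28}{15}\pi^2$ to $b_2$, and the radial part contributes a nonnegative amount. Hence $tb_2-b_1\ge112\pi^2s$, so $\sigma(\theta)=1$ and $d=-1$.
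\end{remark}

\section{The analytic continuation}\label{s:cont}
In this section $K$ is real analytic and $\mu=e^{-\tau}$.

\begin{lemma}\label{l:cont}
There are $C_0$ and a neighborhood $\mathcal U$ of $0\in\C^3$ such that $F(e^{-\tau},y)$ has a bounded holomorphic extension to $\Omega\times\mathcal U$, where
\[
\Omega=\{\tau\in\C:\re\tau\ge2\log|\tau|,\ |\tau|\ge C_0\}.
\]
\end{lemma}
\begin{proof}
Write $\xi=e^s\omega$ and put $U(s)=3^{1/4}(2\cosh s)^{-1/2}$ and $\Lambda=(\frac14-\Delta_{S^2})^{1/2}$. We view functions on $S^3$ as functions of $s$ with values in the Banach algebra $\mathcal E=H^2(S^2,\C)$. Then $X=(\omega/\cosh s,-\tanh s)$, the measure is $\nu^{-1}U^6\,ds\,d\omega$, and
\begin{equation}\label{green}
(L^{-1}h)(s)=\int\frac{U(s')}{U(s)}\,\frac{e^{-|s-s'|\Lambda}}{2\Lambda}\,h(s')\,U(s')^4\,ds'.
\end{equation}
With $v=1+w$ and $\kappa(s)=K(y+e^{s-\tau}\omega)/K(y)$, problem \eqref{aux} becomes
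\begin{equation}\label{int}
w=L^{-1}\big(\kappa(1+w)^5-1+\alpha\cdot X\big),\qquad\iint wXU^6\,d\omega\,ds=0.
\end{equation}

\emph{The contour.} Fix a large $R$, and then a large $C_0$. For $\tau\in\Omega$ replace the real $s$-axis by the polygon $\gamma_\tau$ that runs along $(-\infty,R]$, then to $R+\log\tau$, then to $\tau-R$, and finally along $\tau+[-R,\infty)$. For real $\tau$ this is the real axis. The real part increases along $\gamma_\tau$, and we read $|s-s'|$ in \eqref{green} as the later point minus the earlier one.

On $\gamma_\tau$ the function $X$ is bounded and $|U|$ is comparable to $e^{-|\re s|/2}$. Also $\|e^{-\zeta\Lambda}\|\le e^{-\re\zeta/2}$ for $\re\zeta\ge0$. So the kernel in front of $hU^4$ in \eqref{green} is uniformly bounded. The second side of $\gamma_\tau$ has bounded slope. The third has length at most $2|\tau|$, and $|U|^2\le Ce^{-R}/|\tau|$ on it. Hence
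\begin{equation}\label{tail}
\int_{\gamma_\tau\cap\{\re s\ge R\}}|U|^2|ds|\le Ce^{-R}.
\end{equation}
On the first three sides $|e^{s-\tau}|\le e^{-R}$, so $\kappa$ is defined by the power series of $K$. On the last side $s-\tau$ is real. Therefore $\|\kappa(s)-1\|_{\mathcal E}\le C\min(1,e^{\re(s-\tau)})$, and by \eqref{tail}
\begin{equation}\label{small}
\int_{\gamma_\tau}\|\kappa-1\|_{\mathcal E}|U|^4|ds|\le Ce^{-\re\tau}.
\end{equation}

\emph{The linear part.} On $L^\infty(\gamma_\tau,\mathcal E)\times\C^4$ consider
\[
B(w,\alpha)=\Big(w-L^{-1}(5w+\alpha\cdot X),\ \iint wXU^6\Big).
\]
On the real axis $B$ is invertible. Indeed, if $h$ is the first component of the data, then $w'=w-h$ has to solve $(L-5)w'-\alpha\cdot X=5h$ with prescribed $\int w'X$. This problem has a unique solution. Since $h,\Delta_\omega h\in L^2(S^3)$ and $\Delta_\omega$ commutes with $L$, both $w'$ and $\Delta_\omega w'$ lie in $H^2(S^3)\subset L^\infty$.

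Let $B_R$ be obtained from $B$ by restricting the integrations in $s$ to $(-\infty,R]$. By \eqref{tail}, $\|B-B_R\|\le Ce^{-R}$ on every contour. So on the real axis $B_R^{-1}$ is bounded independently of large $R$. Split $w$ into its parts on $(-\infty,R]$ and on the rest of the contour. Then $B_R$ is block triangular. One diagonal block does not depend on the contour, the other is the identity, and the off-diagonal block is uniformly bounded. Thus $B_R$, and for large $R$ also $B$, is invertible on all $\gamma_\tau$ with a uniform bound.

\emph{Conclusion.} By \eqref{small} and the contraction principle, \eqref{int} has a solution of size $O(e^{-\re\tau})$ on $\gamma_\tau$. Parametrize the four sides affinely by fixed intervals. All kernels and coefficients are then holomorphic in $(\tau,y)$, with locally uniform integrable bounds. So the solution is holomorphic, and so is the bounded function
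\[
K(y)\Big(1+\nu^{-1}\int_{\gamma_\tau}\int_{S^2}\big(\kappa(1+w)^6-1\big)U^6\Big)^{-2}.
\]
For real $\tau$ we have a solution of \eqref{aux} that is close to $1$ in $L^\infty$, hence in $H^1$. So this function extends $F$.
\end{proof}

Let $\Omega_C=\{\re\tau>C|\tau|^{1/2}\}$. We denote by $\Q_n$ the algebra of germs of functions $f$ that are holomorphic on some $\Omega_C\times\mathcal U$, with $\mathcal U$ a neighborhood of $0\in\C^n$, are real for real arguments, and satisfy
\begin{equation}\label{Q}
\Big|f-\sum_{j_0\le j<N}e^{-j\tau}f_j(\tau,y)\Big|\le C_N|\tau|^{m_N}|e^{-N\tau}|\quad\text{on }\Omega_C\times\mathcal U
\end{equation}
for all $N$. Here $j_0\in\mathbb Z$, and each $f_j$ is holomorphic on $\{|\tau|>C^2\}\times\mathcal U$ and bounded by a power of $|\tau|$. By Cauchy's estimates $\Q_n$ is closed under differentiation.

\begin{lemma}\label{l:qa}
$F(e^{-\tau},y)$ belongs to $\Q_3$. If $f\in\Q_n$ and all $f_j$ vanish, then $f=0$.
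\end{lemma}
\begin{proof}
The coefficients in Lemma \ref{l:exp} are holomorphic in $y$, being successive uniform limits of holomorphic functions. Let $R_N$ be the remainder in \eqref{Q} for $F$. For large $m$ the function $\tau^{-m}e^{N\tau}R_N$ is bounded on the real axis, by Lemma \ref{l:exp}. It is bounded on $\partial\Omega$, where $|e^\tau|=|\tau|^2$ outside a compact set, and it has exponential type. Each half of $\Omega$ lies in a quadrant, so the Phragm\'en-Lindel\"of principle bounds it on $\Omega$, uniformly in $y$. Finally $\Omega_C\subset\Omega$ for large $C$.

The second claim is Ilyashenko's argument. For large $C'$ the function $f(\zeta+C'\sqrt{\zeta+1},y)$ is holomorphic and bounded in $\re\zeta>0$. It decays faster than every exponential on the real axis, so it vanishes.
\end{proof}

Next we prove a curve selection lemma. It combines Weierstrass preparation with Tarski's theorem, in the manner of \cite{DD}.

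\begin{lemma}\label{l:select}
Let $\mathcal R\supset\R$ be an ordered field and $\chi:\Q_n\to\mathcal R$ a homomorphism of $\R$-algebras with $\chi(\tau)>0$ and $\chi(e^{-\tau})>0$. Given finitely many $f\in\Q_n$, there is a continuous real curve $y(\tau)\to0$ such that each of them satisfies $\sgn f(\tau,y(\tau))=\sgn\chi(f)$ for all large real $\tau$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal R$ is real closed and that no $f$ is zero. By Lemma \ref{l:qa}, $f=e^{-j\tau}\tau^l\tilde f$ with integers $j,l$ and $\tilde f=f_*(y)+O(1/|\tau|)$, where $f_*\not\equiv0$. Note that if $f_*(0)>0$, then $\tilde f^{\pm1/2}\in\Q_n$ by Taylor's formula. In particular, for $n=0$ each $\tilde f$ is $\pm$ the square of a unit, which proves the lemma in that case.

Let $n\ge1$. After a real linear change of $y=(y',y_n)$, no $f_*(0,\cdot)$ vanishes identically. We claim that $\tilde f=eW$, where $e$ is $\pm$ the square of a unit and $W$ is a monic polynomial in $y_n$ whose lower coefficients lie in $\Q_{n-1}$ and tend to $0$ as $(\tau,y')\to(\infty,0)$. Take a circle in the $y_n$-plane on and inside which $f_*(0,\cdot)$ vanishes at most at $0$. Let $W$ be the polynomial whose roots are the zeros of $\tilde f$ inside it. The power sums of these roots and the quotient $e$ are
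\[
\frac1{2\pi i}\oint\zeta^m\frac{\partial_n\tilde f}{\tilde f}(\tau,y',\zeta)\,d\zeta,\qquad
\frac1{2\pi i}\oint\frac{\tilde f}W(\tau,y',\zeta)\frac{d\zeta}{\zeta-y_n}.
\]
For large $C$ and small $y'$, the leading terms of $\tilde f$ and $W$ are bounded away from zero on the circle. So the integrands, and hence the integrals, have expansions \eqref{Q}. The limit of $e$ at $(\infty,0)$ is not zero. This proves the claim, and we may replace each $f$ by its $W$.

Let $c\in\Q_{n-1}^m$ be the vector of all lower coefficients, and consider the monic polynomials with indeterminate coefficients in $\R^m$. By \cite[Thm.~2.3.1]{BCR}, $\R^m$ is a finite union of semialgebraic sets $S$ with the following property. Over $S$ the real roots of these polynomials are continuous semialgebraic functions $\lambda_1<\dots<\lambda_r$, and the polynomials have constant signs on each graph and on each band cut out by the graphs. By the Tarski-Seidenberg principle the same holds over $\mathcal R$. So $(\chi(c),\chi(y_n))$ lies in the extension to $\mathcal R$ of one graph or band over one set $S$.

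The set $S$ is described by the signs of finitely many polynomials. By induction there is a curve $y'(\tau)\to0$ with $c(\tau,y'(\tau))\in S$. Choose $y_n(\tau)$ in the graph or band just found, as one of $\lambda_i$, $\frac12(\lambda_i+\lambda_{i+1})$, $\lambda_1-1/\tau$, $\lambda_r+1/\tau$, or as $0$ if $r=0$. All roots tend to $0$, and hence so does $y_n(\tau)$.
\end{proof}

\begin{lemma}\label{l:loj}
Let $(\mu_i,y_i)\to(0,0)$, and suppose that $|\nabla F(\mu_i,y_i)|=O(\mu_i^N)$ for every $N$. Then there is a continuous curve $y(\mu)\to0$ with $\nabla F(\mu,y(\mu))=0$ for all small $\mu$.
\end{lemma}
\begin{proof}
Take the ultrapower of $\R$ by a free ultrafilter on $\mathbb N$. The elements bounded by some power of $(1/\mu_i)_i$ form a convex subring. Its maximal ideal consists of the elements bounded by every power of $(\mu_i)_i$, and the quotient $\mathcal R$ is an ordered field. Evaluation along the sequence defines $\chi:\Q_3\to\mathcal R$ as in Lemma \ref{l:select}, and $\chi$ annihilates the four partial derivatives of $F$.
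\end{proof}

\section{The Leray-Schauder degree}\label{s:deg}
The first two lemmas hold for smooth $K$.

\begin{lemma}\label{l:morse}
Let $K$ be a Morse function. Then $\Sigma$ is compact if and only if no $f_\theta'$ has zeros accumulating at $0$. In that case
\[
D(F)=1+\sum_{f_\theta'<0}(-1)^{\ind(K,\theta)}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{l:exp}, critical points of $F$ accumulate on $S^3$ only at critical points of $K$. So the first claim follows from Lemmas \ref{l:red} and \ref{l:curve}.

Choose a defining function of $S^3$ in $\overline{B^4}$ that equals $\mu$ near each critical point. On a small level set of it, $F$ is $C^2$-close to $K$. The critical points of this restriction lie on the curves $y_\theta$, and $\nabla F$ points inward there if and only if $f_\theta'>0$. Morse's formula \cite{Mo} for vector fields on a ball gives $D(F)=1-\sum_{f_\theta'>0}(-1)^{\ind(K,\theta)}$. The sum over all critical points is the Euler characteristic of $S^3$, which is $0$.
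\end{proof}

\begin{lemma}\label{l:deg}
If $\Sigma$ is compact, its degree is $-D(F)$.
\end{lemma}
\begin{proof}
We first compute the contribution of a shell $\mathcal O=\{\rho'<1-|p|<\rho\}$ on whose boundary $\nabla F\ne0$. By Lemma \ref{l:red}, the functions $\phi_p+w$, with $p\in\mathcal O$ and $w\perp T_{z_p}Z$ small in $C^2$, form a tubular neighborhood with a smooth projection $\pi$ to $\mathcal O$. Choose a small $h\in C_c^\infty(\mathcal O)$ such that $J(\phi_p)+h(p)$ is a Morse function. The gradient of $h\circ\pi$ takes values in $T_{z_p}Z$, so it is a small compact perturbation in $C^2$.

The critical points of $J+h\circ\pi$ in the tube are the $\phi_p$ with $p$ critical for $J(\phi_p)+h$. At such a point the Hessian is the direct sum of the reduced Hessian and of $J''$ on the fibre. The latter is nondegenerate of index one. Hence the degree in the tube is minus the Brouwer degree of $\nabla_pJ(\phi_p)$ on $\mathcal O$. This field is a negative multiple of $\nabla F$ and the dimension is even, so the degree in the tube is $-\deg(\nabla F,\mathcal O,0)$.

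Now take Morse functions $K_i\to K$ in $C^\infty$ that satisfy \eqref{nd}, with reduced functions $F^i$. By the classical formula \eqref{d} and Lemma \ref{l:morse}, the degree for $K_i$ is $-D(F^i)$. Fix $C$ with $\Sigma\subset\mathcal B_C$, and then a small $\rho$. For large $i$, Lemma \ref{l:blow} shows that each solution for $K_i$ is either close to $\Sigma$ or corresponds to a critical point of $F^i$ in a shell $\rho_i<1-|p|<\rho$, where $\rho_i$ is as small as we like. The solutions of the first kind have the same degree as $\Sigma$. Since $\nabla F^i\to\nabla F$ on $|p|=1-\rho$, those of the second kind have degree $-(D(F^i)-D(F))$. Subtracting gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
If $\sigma(\theta)\ne0$, then $\sgn f_\theta'=\sigma(\theta)$ for small $\mu$, by Lemma \ref{l:curve}. The first claim follows from Lemmas \ref{l:morse} and \ref{l:deg}. If $\Sigma$ is empty, the same lemmas give $0=d-\sum_{\theta\in I}(-1)^{\ind(K,\theta)}$, where $I=\{\theta:\sigma(\theta)=0,\ f_\theta'<0\}$.
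\end{proof}

For analytic $K$, bounded parts of $\Sigma$ have a finite dimensional model. Given $m$, let $\Pi$ be the projection onto the spherical harmonics up to a degree so high that $L>5m^4\max K$ on $\ker\Pi$. Put
\[
\mathcal M_m=\{\phi\in C^{2,1/2}:0<\phi<m,\ (1-\Pi)(L\phi-K\phi^5)=0\}.
\]
Testing with the difference of two elements shows that $\Pi$ is injective on $\mathcal M_m$. By the implicit function theorem, $\mathcal M_m$ is an analytic manifold which $\Pi$ identifies with an open subset of a Euclidean space. The solutions with $\phi<m$ form an analytic subset of $\mathcal M_m$, and they are critical points of the analytic function $J|_{\mathcal M_m}$.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\sigma(\theta)=0$, then $\nabla F$ vanishes to infinite order along the curve $y_\theta$. Lemma \ref{l:loj} gives a curve of critical points, which must be $y_\theta$. So $f_\theta\equiv K(\theta)$, and $\phi_{(\mu,y_\theta(\mu))}$ is a solution for every small $\mu$. Together with Theorem \ref{t:smooth} this proves (ii), and (i) follows.

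For (iii) fix $c$ and let $\Sigma_c=\{\phi\in\Sigma:(3J(\phi))^{-2}=c\}$. The large elements of $\Sigma_c$ form disjoint arcs, one for each critical point with $\sigma(\theta)=0$ and $K(\theta)=c$. Remove from each arc the part $\mu<\mu_1$, with $\mu_1$ small. What remains is a compact semianalytic subset $Y$ of some $\mathcal M_m$. Near the cut points it is a half-open interval, and near every other point it is an analytic set. We must show that the number of cut points is even.

Triangulate $Y$ \cite{Lo}; the cut points are vertices. For a simplex $S$ let $n(S)$ be the number of simplices that have $S$ as a proper face. If $\phi$ is an interior point of $S$, the Euler characteristic of the pair $(Y,Y\setminus\{\phi\})$ is $1+n(S)$ modulo $2$. By Sullivan's theorem \cite{Su}, this local Euler characteristic is odd at every point of a real analytic set. Thus $n(S)$ is even, except at the cut points, where it is $1$. But $\sum_Sn(S)$ is even, since a simplex of dimension $j$ has $2^{j+1}-2$ nonempty proper faces.
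\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Clearly (a) implies (b). If (b) holds, then $|\nabla F|\ge\rho^m$ near $S^3$ for some $m$. Otherwise Lemma \ref{l:loj} would give a curve of solutions that blows up. Since $|\nabla(F-F_N)|=o(\rho^{N-1})$, we get (c) with $N=m+2$. If (c) holds, the same estimate shows that $\nabla F\ne0$ near $S^3$ and $D(F)=D(F_N)$. This gives (a), and Lemma \ref{l:deg} gives the degree.

On $\Sigma$ we have $\int K\phi^6=3J$. An analytic function has finitely many critical values on a compact set, so $J$ takes finitely many values on bounded parts of $\Sigma$. If it took infinitely many on $\Sigma$, there would be critical points $p_i\to\theta\in S^3$ of $F$ with $F(p_i)\ne K(\theta)$. Apply Lemma \ref{l:select} to evaluation along $(p_i)$, with values in the ultrapower of $\R$. We get a continuous curve of critical points that tends to $\theta$ and on which $F\ne K(\theta)$. By what we have just said, $F$ is constant on this curve. This contradicts $F\to K(\theta)$.
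\end{proof}

\section{A smooth function with noncompact solution set}\label{s:example}
We prove Theorem \ref{t:example}. All functions in this section are even in the stereographic variable $x$, and $r=|x|$. By symmetry $\alpha_1=\alpha_2=\alpha_3=0$ on the axis $y=0$. So it is enough to make $\alpha_4(\mu,0)$ change sign infinitely often as $\mu\to0$. We do this by approximating a formal curve of solutions.

Put $\eps=\mu^2$ and $u=3^{1/4}\mu^{1/2}v$. Then \eqref{eq} becomes $-\Delta v=3\eps Kv^5$. For $v=(r^2+\eps+\eps\eta)^{-1/2}$ this reads
\begin{equation}\label{eta}
\ell\eta+\eps\big(\eta\Delta\eta-\tfrac32|\nabla\eta|^2\big)=6(K-1),\qquad
\ell=(\eps+r^2)\Delta+6-6r\partial_r .
\end{equation}

\begin{lemma}\label{l:formal}
Let $P$ be a nondegenerate harmonic quadratic form. There are formal power series $\hat K=1+P+\sum_{n\ge2}c_nr^{2n}$ and $\eta(x,\eps)$, with $\eta(0,0)=0$, that solve \eqref{eta}.
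\end{lemma}
\begin{proof}
Give $\eps$ degree two and solve degree by degree, starting with $\eta=-P+\cdots$. In each degree the nonlinear term involves only earlier terms. For a harmonic polynomial $Y$ of degree $l$,
\[
\ell(r^{2j}Y)=2(2j-3)(j+l-1)r^{2j}Y+2j(2j+2l+1)\eps r^{2j-2}Y .
\]
So $\ell$ is invertible on the components with $l\ge2$, and odd $l$ do not occur. On the span of $\eps^{n-j}r^{2j}$, $0\le j\le n$, it is bidiagonal with nonzero off-diagonal entries, and only the diagonal entry with $j=1$ vanishes. Its range there has codimension one and does not contain $r^{2n}$. So $c_n$ can be chosen to make the equation of degree $2n$ solvable.
\end{proof}

Realize $\eta$ by a smooth function with $|\eta|\le\frac12$ and support in $r\le1$. Put $\hat v=(r^2+\eps+\eps\eta)^{-1/2}$ and let $\hat v_j(x)$ be its Taylor coefficients in $\eps$. Let $\K$ be the set of even positive $K\in C^\infty(S^3)$ with Taylor series $\hat K$ at $0$. For $K\in\K$, the function $\Delta\hat v+3\eps K\hat v^5$ vanishes to infinite order at $(x,\eps)=(0,0)$. Expansion of the equation in $\eps$ gives the system
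\begin{equation}\label{hier}
\Delta v_j+KN_j(v)=0\quad\text{in }\R^3\setminus\{0\},\qquad j\ge1,
\end{equation}
where $v_0=1/r$ and $N_j(v)$ is the coefficient of $\eps^{j-1}$ in $3(\sum\eps^iv_i)^5$.

For $\beta\in\frac12+\mathbb Z$ let $\mathcal Y_\beta$ be the space of functions that are $O(r^{\beta-2})$ on $r\le1$ and $O(r^{-4})$ on $r\ge1$. Let $\mathcal X_\beta$ consist of the $w$ that are $O(r^\beta)$ on $r\le1$ and $O(1/r)$ on $r\ge1$, and have $\Delta w\in\mathcal Y_\beta$. Both carry the weighted supremum norms. Expanding the Newton kernel in spherical harmonics gives the following standard facts. For $\beta<0$ the map $\Delta:\mathcal X_\beta\to\mathcal Y_\beta$ is onto. For $\beta>0$ it is injective, and its range consists of the $f$ with $\int fr^{-l-1}Y(\omega)=0$ for all spherical harmonics $Y$ of even degree $l<\beta$.

For $m=\frac52,\frac72,\dots$ let $\K_m$ be the set of $K\in\K$ for which \eqref{hier} has a solution with
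\[
w_j:=v_j-\hat v_j\in\mathcal X_{m-2j-1}\qquad\text{for all }j\ge1.
\]
If $w_1,\dots,w_{j-1}$ satisfy these bounds, then $\Delta\hat v_j+KN_j(v)\in\mathcal Y_{m-2j-1}$. So only the indices with $2j+1<m$ impose conditions. In particular $\K_{5/2}=\K$.

\begin{lemma}\label{l:approx}
If $K\in\K_m$, then $\alpha(\delta,0)=O(\delta^{m-1})$ along a sequence $\delta\to0$.
\end{lemma}
\begin{proof}
Let $n$ be the largest integer with $2n+1<m$. Put $\tilde v=\hat v+\sum_{1\le j\le n}\eps^jw_j$ and $E=\Delta\tilde v+3\eps K\tilde v^5$. For $r\le\mu$, the bounds on the $w_j$ give $|E|\le C\mu^{m-1}r^{-2}$. The Taylor coefficients of $E$ in $\eps$ vanish up to order $n$. Hence
\[
|E|\le C\eps^{n+1}r^{m-2n-5}\le C\mu^{m-1}r^{-2}\quad\text{for }\mu\le r\le1,
\]
and $|E|\le C\eps^{n+1}r^{-5}$ for $r\ge1$. So $\|E\|_{L^{6/5}}=O(\mu^{m-1})$.

The function $3^{1/4}\mu^{1/2}\tilde v$ differs from $z_{\mu,0}$ by $o(1)$ in the energy norm. By the implicit function theorem and evenness, it is orthogonal to $T_{z_{\delta,0}}Z$ for some $\delta=\mu(1+o(1))$. Now use \eqref{stab} with $\tilde\alpha=0$.
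\end{proof}

\begin{lemma}\label{l:glue}
Let $K\in\K_m$. There is a finite dimensional space $\mathcal H\subset C_c^\infty(\{1<r<2\})$ such that for all small $\delta>0$ and $\lambda\in\R$ some $h\in\mathcal H$ satisfies
\[
K+h(\cdot/\delta)\in\K_{m+1},\qquad\int_{S^3}hX_4=\lambda,\qquad\|h\|\le C(\delta^m+|\lambda|).
\]
\end{lemma}
\begin{proof}
Let $j$ range over $2\le2j<m$. Take a radial cut-off function $\psi$ that is $0$ on $r\le1$ and $1$ on $r\ge2$. Put $v_j^\delta(x)=\delta^{2j+1}\big(\hat v_j(\delta x)+\psi(x)w_j(\delta x)\big)$ and
\[
\Psi_\delta(h,W)=\Big(\Delta(v_j^\delta+W_j)+\big(K(\delta\,\cdot)+h\big)N_j(v^\delta+W)\Big)_j .
\]
This is a polynomial map from $\mathcal H\times\prod\mathcal X_{m-2j}$ to $\prod\mathcal Y_{m-2j}$. Its coefficients are bounded uniformly in $\delta$, because $|v_j^\delta|\le C(r^{-2j-1}+r^{-1})$. We have $\Psi_\delta(0)=O(\delta^m)$, and a small zero of $\Psi_\delta$ yields $K+h(\cdot/\delta)\in\K_{m+1}$.

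As $\delta\to0$, the functions $r^{2j+1}v_j^\delta$ and $K(\delta\,\cdot)$ converge uniformly on bounded sets. At infinity the nonlinear terms are $O(r^{-5})$, one power better than required. So $\Psi_\delta'(0)$ converges in norm. With $W=\sum\eps^jW_j$, the limit is given by the coefficients of
\[
\mathcal DW+3\eps(\eps+r^2)^{-5/2}h,\qquad\mathcal D=\Delta+15\eps(\eps+r^2)^{-2}.
\]
By the inverse function theorem it suffices to choose $\mathcal H$ so that this map, together with $h\mapsto\int_{S^3}hX_4$, is an isomorphism.

The operator $\mathcal D$ is triangular with diagonal $\Delta$. So it is injective, and the codimension of its range is the number of pairs $(j,Y)$, where $Y$ runs through a basis of the harmonics of even degree $l<m-2j$. For such $Y$ let $\Phi=r^{-l-1}Y\zeta(-\eps/r^2)$ be the formal solution of $\mathcal D\Phi=0$ with $\zeta(0)=1$. The series $\zeta(s)=\sum\zeta_is^i$ is determined by
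\[
\sum_i2i(2i+2l+1)\zeta_is^i=15s(1-s)^{-2}\zeta(s),
\]
so all $\zeta_i$ are positive. To the pair $(j,Y)$ attach the functional that sends $f=\sum\eps^if_i$ to the coefficient of $\eps^j$ in $\int f\Phi$. Since $l<m-2j$, the integrals converge and Green's formula has no boundary terms. So these functionals annihilate the range of $\mathcal D$. They are triangular, hence independent, and therefore they define the range.

At $f=3\eps(\eps+r^2)^{-5/2}h$ the functional $(j,Y)$ is a nonzero multiple of $\int hr^{-l-2j-4}Y$, because all coefficients of $\zeta(s)(1-s)^{-5/2}$ are positive. The functional $\int_{S^3}hX_4$ has density proportional to $(1-r^2)(1+r^2)^{-4}$. All these densities are linearly independent on $1<r<2$. Let $\mathcal H$ be spanned by a dual basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $m\ge\frac92$ and $K\in\K_m$. Take $\delta$ from Lemma \ref{l:approx}, and apply Lemma \ref{l:glue} with $\lambda=\pm\delta^{m-2}$. Then $K'=K+h(\cdot/\delta)\in\K_{m+1}$ tends to $K$ in $C^{m-5/2}$ as $\delta\to0$. At $p=(\delta,0)$ we have $K'_p=K_p+h$, so $\|v_p'-v_p\|=O(|\lambda|)$ by \eqref{stab}. Testing \eqref{aux} with $X_4$ gives $\alpha_4=-4\int_{S^3}K_pv_p^5X_4$. Since $K_pv_p^4\to1$ in $L^{3/2}$ and $v_p'-v_p\in V$,
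\[
\alpha_4'(\delta,0)=\alpha_4(\delta,0)-4\lambda+o(\lambda)=-4\lambda+o(\lambda).
\]
So we can prescribe the sign of $\alpha_4'(\delta,0)$.

The involution $x\mapsto-x$ acts freely on $S^3\setminus\{0,\infty\}$. Hence a generic element of $\K$ is a Morse function with $\Delta K\ne0$ at all critical points other than $0$. This property is $C^2$-open in $\K$. Two applications of Lemma \ref{l:glue} with $\lambda=0$ are $C^2$-small, and give such a function in $\K_{9/2}$.

Now iterate the step above for $m=\frac92,\frac{11}2,\dots$, with alternating signs, at scales $\delta_m\to0$. Choose the perturbations so small that they are summable in every $C^n$, and that their sum preserves the generic property and all the signs fixed at earlier steps. The limit $K$ is a smooth positive Morse function, $0$ is its only critical point with $\Delta K=0$, and the numbers $\alpha_4(\delta_m,0)$ alternate in sign. So $\alpha(\mu,0)$ has zeros accumulating at $\mu=0$. By Lemma \ref{l:red}, $\Sigma$ is not compact.
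\end{proof}

\end{document}
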